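# A short proof of the Gumbel law for density-ridge confidence regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao constructed asymptotically exact confidence regions for density ridges of any dimension, calibrated by a Gumbel law. We give a short, self-contained proof of his theorem. Conditioning a Gaussian field at a single point gives a linear differential equation for the Laplace transform of its excursion volume. Solving this equation yields both the Gumbel law and its constant, and a Lindeberg swap transfers the result to the data. The proof needs fewer assumptions on the kernel. We also correct a factor in the printed constant.

## 1. Introduction

### 1.1 The theorem

Let $X_1,\dots,X_n$ be i.i.d. with density $f$ on $\mathbb R^d$. Fix $1\le r<d$ and put $k=d-r$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\nabla^2f$, with orthonormal eigenvectors $v_i$, and let $V=(v_{r+1},\dots,v_d)$. The *ridge* of $f$ in $\mathcal H=[0,1]^d$ is
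$$\mathcal M=\{x\in\mathcal H: V(x)^T\nabla f(x)=0,\ \lambda_{r+1}(x)<0\}.$$
Let $\hat f(x)=(nh^d)^{-1}\sum_iK((x-X_i)/h)$ and $f_h=\mathbb E\hat f$, and let $\mathcal M_h$ be the ridge of $f_h$. Hats mark quantities computed from $\hat f$. We write $\operatorname{vol}$ for $r$-dimensional Hausdorff measure and set $\ell=\log(1/h)$.

We assume the following.

* **(A1)** $f$ is $C^4$ on a neighbourhood of $\mathcal H$. On $\mathcal H$ we have $\lambda_r>\lambda_{r+1}$, and no point satisfies both $V^T\nabla f=0$ and $\lambda_{r+1}=0$.
* **(A2)** On $\mathcal M$, the eigenvalues $\lambda_{r+1},\dots,\lambda_d$ are simple, $\nabla f\neq0$, and the derivative of $V^T\nabla f$ has rank $k$.
* **(A3)** $\operatorname{vol}\mathcal M>0$ and $\operatorname{vol}(\mathcal M\cap\partial\mathcal H)=0$.
* **(K)** $K$ is even and $C^4$, vanishes outside the unit ball, and has integral 1.

Write $d^2K=\operatorname{vech}\nabla^2K$ for the vector of the $p=d(d+1)/2$ second derivatives, and put $\mathbf R=\int d^2K\,(d^2K)^T$. For $i>r$, define $m_i\in\mathbb R^p$ by requiring, for all symmetric matrices $E$,
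$$m_i^T\operatorname{vech}E=a_i^TEv_i,\qquad a_i=\sum_{j\le r}\frac{v_j^T\nabla f}{\lambda_i-\lambda_j}\,v_j .$$
Put $M=(m_{r+1},\dots,m_d)$, $\Sigma=M^T\mathbf RM$ and $Q=(f\Sigma)^{-1/2}$. The confidence regions are
$$\hat C(b)=\Big\{x\in\mathcal H:\ \sqrt{nh^{d+4}}\,\big|\hat Q(x)\hat V(x)^T\nabla\hat f(x)\big|\le b,\ \ \hat\lambda_{r+1}(x)<0\Big\}.$$

For $x\in\mathcal M_h$ and $\nu\in\mathbb S^{k-1}$, let
$$K_{x,\nu}=\nu^TQ(x)M(x)^Td^2K,\qquad \Omega(x,\nu)=f(x)\int\nabla K_{x,\nu}\,\nabla K_{x,\nu}^T .$$
Let $\mathbb B(x,\nu)$ be a separable centred Gaussian process with the same covariances as the variables $h^{-d/2}K_{x,\nu}((x-X_1)/h)$. Let the columns of $\Lambda(x)$ be an orthonormal basis of the tangent space to $\mathcal M_h$ at $x$. Define
$$I_h=\int_{\mathcal M_h}\int_{\mathbb S^{k-1}}\sqrt{\det\big(\Lambda(x)^T\Omega(x,\nu)\Lambda(x)\big)}\,d\nu\,dx,\qquad c_h=\log\frac{r^{(d-2)/2}I_h}{2\pi^{d/2}},$$
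$$b_h(z)=\sqrt{2r\ell}+\frac{z+c_h+\frac{d-2}{2}\log\ell}{\sqrt{2r\ell}} .$$
The integrals use surface measure, which on $\mathbb S^0$ is counting measure.

**Theorem.** *Assume (A1)–(A3) and (K). Let $z\in\mathbb R$ and $h\to0$.*

*(a) $\ \mathbb P(\sup\mathbb B<b_h(z))\to e^{-e^{-z}}$.*

*(b) If $nh^{d+4}/\ell^3\to\infty$, then $\mathbb P\big(\mathcal M_h\subset\hat C(b_h(z))\big)\to e^{-e^{-z}}$.*

Taking $z=-\log(-\log(1-\alpha))$ gives asymptotic coverage $1-\alpha$.

This is the main result, Theorem 3.2, of Qiao [13], under weaker hypotheses:

* (A1) and (A2) are contained in his (F1)–(F5).
* (A3) is implicit in [13]. The constant requires a nonempty ridge, and the proof of Lemma 3.1 there places a neighbourhood of the ridge inside $\mathcal H$. We also allow the ridge to cross $\partial\mathcal H$.
* (K) follows from his (K1). We do not need his (K2) or (K3), nor spherical symmetry or positivity of $K$.
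* His bandwidth condition $nh^{d+4}/\log^3n\to\infty$ forces $\ell\le\log n$ eventually, so it implies ours.

**A correction.** In the arXiv text of [13], $\Omega$ is printed without the factor $f(x)$. That matrix is meant to be the one in the expansion of the correlation of $\mathbb B$ (Proposition 3.3 there), and the factor is lost in the last display of the proof of that proposition. It cannot be omitted. For example, if $f<1$ on $\mathcal M$, omitting it raises $c_h$ by an amount bounded away from zero, which by the Theorem changes the limit.

### 1.2 Previous work and what is new

The prototype of the theorem is due to Bickel and Rosenblatt [5]. Qiao and Polonik [16] proved a Gumbel law for planar ridges under a different loss. Bootstrap regions appear in [7, 15].

The only proof of the Theorem that I know is Qiao's. It has four main inputs:

1. Limit theorems for locally stationary Gaussian fields on manifolds. These are proved in two separate papers, [14] for $k\ge2$ and [17] for $k=1$, and rest on the Pickands–Piterbarg theory [12].
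2. The coupling and anti-concentration theory for empirical processes of Chernozhukov, Chetverikov and Kato [9].
3. Federer's theory of sets of positive reach [11].
4. A covariance expansion on $\mathcal M_h\times\mathbb S^{k-1}$, whose nondegeneracy is proved by an explicit matrix factorisation.

The new contribution is a proof that uses none of these and cites no extreme-value theorem. It needs no blocking, double sums, Gaussian comparison inequalities or Kac–Rice formulas, and it treats all $k$ together. Beyond calculus, linear algebra and basic facts about Gaussian variables and white noise, it uses only Morrey's inequality, Bernstein's inequality and the finite-dimensional central limit theorem.

Several ideas are borrowed. Studying extremes through excursion volumes is Berman's method [4], and the mean reciprocal volume appears in Aldous's clumping heuristic [1]. Our differential equation is a size-bias identity of Chen–Stein type, as in [2]. Beliaev and Hegde [3] use a related coupling, with Kac–Rice formulas, for maxima of the Bargmann–Fock field. The penalty in Lemma 3 is as in Ekeland's principle [10]. The swap uses the soft-maximum technique of [6, 8]. The final linearisation is essentially Qiao's.

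## 2. Preliminaries

Throughout, $h$ is small, and $c,C$ are positive constants independent of $n$ and $h$. "With high probability" means with probability tending to 1.

We say that random variables $\xi_h$ *obey the Gumbel law* if $\mathbb P(\xi_h\le b_h(z))\to e^{-e^{-z}}$ for all $z$. Since the limit is continuous, this property is unaffected by adding $o_P(\ell^{-1/2})$ or by replacing $\le$ with $<$.

### 2.1 A stationary field

If $a^Td^2K\equiv0$, then the quadratic form with coefficients $a$, multiplied by the Fourier transform of $K$, vanishes. That transform is nonzero near the origin, so $a=0$. Hence $\mathbf R$ is positive definite.

Let $W$ be white noise on $\mathbb R^d$, and put
$$\kappa=\mathbf R^{-1/2}d^2K,\qquad Z(t)=\int\kappa(t-y)\,W(dy).$$
The field $Z$ is stationary, with $Z(t)\sim N(0,I_p)$. By stochastic Fubini, its paths have weak derivatives up to order two, obtained by differentiating under the integral. These lie in $L^q_{\rm loc}$ for every finite $q$, so we may take the paths to be $C^1$. Both $Z(t)$ and its derivative $Z'(t)$ depend only on $W$ in the unit ball about $t$.

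The covariance
$$\Gamma(\tau)=\mathbb E\,Z(\tau)Z(0)^T=\int\kappa(y+\tau)\kappa(y)^Tdy$$
is $C^2$ and vanishes for $|\tau|\ge2$. Since $\kappa$ is even, $\Gamma(\tau)=\Gamma(-\tau)=\Gamma(\tau)^T$. In particular $I-\Gamma(\tau)=O(|\tau|^2)$.

For a unit vector $w\in\mathbb R^p$, put $\kappa_w=w^T\kappa$ and $\Omega_w=\int\nabla\kappa_w\nabla\kappa_w^T$. Uniformly in $w$,
$$w^T\Gamma(\tau)w=1-\tfrac12\|\kappa_w(\cdot+\tau)-\kappa_w\|_{L^2}^2=1-\tfrac12\tau^T\Omega_w\tau+o(|\tau|^2).\tag{1}$$
A nonzero compactly supported function is not constant in any direction, so $\Omega_w$ is positive definite. Nor is such a function proportional to a nontrivial translate of itself, so $|w^T\Gamma(\tau)w|<1$ for $\tau\ne0$. By compactness and (1),
$$cI\le\Omega_w\le CI,\qquad \|\Gamma(\tau)\|_{\rm op}\le1-c|\tau|^2\quad(|\tau|\le3).\tag{2}$$

### 2.2 The ridge

By continuity and (A1), $\mathcal M$ is compact and contains every limit of points $x_h\in\mathcal M_h$ as $h\to0$. So $\mathcal M_h$ lies within distance $o(1)$ of $\mathcal M$.

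The matrices $V$ and $M$ are functions of the jet $(f,\nabla f,\nabla^2f)$. They are smooth near the jet of any point of $\mathcal M$, once signs are chosen for $v_{r+1},\dots,v_d$. For $M$, this follows from
$$a_i=(\lambda_iI-\nabla^2f+v_iv_i^T)^{-1}(I-VV^T)\nabla f.$$
The signs do not affect $\hat C$, $I_h$ or $\sup\mathbb B$, so local choices suffice.

On $\mathcal M$ we have $f>0$, because a zero of $f\ge0$ is a critical point. Also, each $a_j$ is nonzero and orthogonal to the columns of $V$. Taking $E=a_jv_j^T+v_ja_j^T$ gives $m_i^T\operatorname{vech}E=\delta_{ij}|a_j|^2$, so $M$ has rank $k$.

Near $\mathcal M$, therefore, $Q$ is also a smooth function of the jet, and $U=\mathbf R^{1/2}M\Sigma^{-1/2}$ has orthonormal columns. The rank-$k$ projection $\Pi=UU^T$ does not depend on the signs, and $\Pi$ and $f^{\pm1/2}$ are Lipschitz near $\mathcal M$. From the definitions,
$$QM^T=f^{-1/2}U^T\mathbf R^{-1/2},\qquad \Omega(x,\nu)=\Omega_{U(x)\nu}.\tag{3}$$

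Let $\mathcal R_h$ be the set of ridge points of $f_h$ near $\mathcal M$, whether or not they lie in $\mathcal H$, and put $f_0=f$. Since $f_h\to f$ in $C^4$, the maps defining $\mathcal R_h$ converge in $C^2$ to a submersion. By the implicit function theorem, $\mathcal M$ is covered by finitely many open boxes in each of which $\mathcal R_h$ is a graph over $r$ of the coordinates. The graph parametrisations $\Psi_h$ converge to $\Psi_0$ in $C^2$.

Now rescale. Put $\Pi_t=\Pi(ht)$ and
$$T=\mathcal M_h/h,\quad T^+=\{t\in\mathcal R_h/h:\operatorname{dist}(t,T)\le\ell\},\quad T^-=\{t\in T:\operatorname{dist}(t,\partial\mathcal H/h)\ge4\}.$$
These three sets coincide if $\mathcal M$ avoids $\partial\mathcal H$. We need two facts.

**(G1)** *The volumes of $T^-$, $T$ and $T^+$ are all asymptotic to $h^{-r}\operatorname{vol}\mathcal M$.*

By (A3), for almost every $y$ the point $\Psi_0(y)$ is interior or exterior to $\mathcal H$. Accordingly, $\Psi_h(y)/h$ eventually lies in all three sets or in none. Apply dominated convergence with a partition of unity.

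**(G2)** *Each $t\in T^+$ has a chart $\gamma_t:\{s\in\mathbb R^r:|s|\le3\}\to\mathcal R_h/h$ covering all points of $\mathcal R_h/h$ within distance 2 of $t$. Uniformly, $\gamma_t(s)=t+\Lambda_ts+O(h)$ and the Jacobian is $1+O(h)$. Here the columns of $\Lambda_t$ are an orthonormal tangent basis.*

If $ht=\Psi_h(y)$, take $\gamma_t(s)=\Psi_h(y+hBs)/h$ with $B=(\Psi_h'(y)^T\Psi_h'(y))^{-1/2}$, and use Taylor's formula.

By (G1), (2) and (3), the constant $c_h$ is bounded.

### 2.3 A maximal inequality

Write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm.

**Lemma 1.** *Let $\xi$ be a continuous random field, with weak derivative $\xi'$, on a union of at most $h^{-a}$ cubes of side $h$ in $\mathbb R^m$. Suppose $\ell\ge m+1$ and $\|\xi(t)\|_\ell+h\|\xi'(t)\|_\ell\le\sigma$ for all $t$. Then $\mathbb P(\sup|\xi|>C_{m,a}\,\sigma)\le h$.*

*Proof.* On the unit cube, Morrey's inequality bounds $\sup|\xi|$ by $C_m$ times the $L^{m+1}$ norm of $|\xi|+|\xi'|$. By scaling and Hölder's inequality, on a cube of side $h$ the quantity $\sup|\xi|^\ell$ is at most $C_m^\ell$ times the average of $(|\xi|+h|\xi'|)^\ell$. Summing over cubes gives $\mathbb E\sup|\xi|^\ell\le(C_me^a\sigma)^\ell$. Apply Markov's inequality with $C_{m,a}=C_me^{a+1}$. ∎

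Let $D$ be the set of points within distance $2\ell$ of $T$. It has diameter $O(1/h)$, so Lemma 1 applies to it. A centred Gaussian variable satisfies $\|\xi\|_\ell\le\sqrt\ell\,\|\xi\|_2$. Hence, with high probability,
$$\sup_D\,(|Z|+|Z'|)\le C\sqrt\ell.\tag{4}$$

## 3. The Gaussian maximum

**Proposition.** *Let $\chi(t)=|\Pi_tZ(t)|$. Then $\sup_T\chi$ obeys the Gumbel law.*

Fix $z$, put $u=b_h(z)\sim\sqrt{2r\ell}$, and consider the excursion volume
$$L=u^r\operatorname{vol}\{t\in T:\chi(t)>u\}.$$
Each $\chi(t)$ is the norm of a standard normal vector in $\mathbb R^k$, so
$$q_u:=\mathbb P(\chi(t)>u)\sim|\mathbb S^{k-1}|\,(2\pi)^{-k/2}u^{k-2}e^{-u^2/2}.\tag{5}$$

We will show that conditioning on $\chi(t)>u$ adds to $L$ the volume of one independent random ellipsoid. To describe this volume, let $w$ be uniform on the unit sphere of the range of $\Pi_t$. Let $\Xi$ be an independent chi-square variable with $r+2$ degrees of freedom, and let $\omega_r=\pi^{r/2}/(r/2)!$ be the volume of the unit ball in $\mathbb R^r$. Put
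$$G=\Lambda_t^T\Omega_w\Lambda_t,\qquad Y=\omega_r\Xi^{r/2},\qquad Y_t=Y/\sqrt{\det G}.$$
By (2), $cY\le Y_t\le CY$.

The density of $\Xi$ is $x^{r/2}e^{-x/2}/(2^{r/2+1}(r/2)!)$, so $\mathbb E[1/Y]=(2\pi)^{-r/2}$. By (3) and (5),
$$u^rq_u\int_T\mathbb E[1/Y_t]\,dt\ \sim\ (2\pi)^{-d/2}h^{-r}u^{d-2}e^{-u^2/2}I_h\ \longrightarrow\ e^{-z}.\tag{6}$$
The limit holds because $u^2/2=r\ell+z+c_h+\frac{d-2}2\log\ell+o(1)$. In particular, $\mathbb EL=u^rq_u\operatorname{vol}T$ is bounded.

**Lemma 2.** *For each $\theta\ge0$, uniformly in $t\in T^-$,*
$$\mathbb E[e^{-\theta L}\mid\chi(t)>u]=\mathbb Ee^{-\theta L}\;\mathbb Ee^{-\theta Y_t}+o(1).$$

*Proof.* Translate so that $t=0$, and drop the subscript from $\Pi_t,\Lambda_t,\gamma_t$. All estimates below are uniform in $t$ because $Z$ is stationary.

*The conditioned field.* Given $\chi(0)>u$, the vector $\Pi Z(0)$ is distributed as $\rho w$, where $\rho>u$ and $w$ are independent. Take both independent of $W$. By (5) and the quantile coupling, we may arrange that $u(\rho-u)\to\mathcal E$, a standard exponential variable.

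The field $Z(\tau)-\Gamma(\tau)\Pi Z(0)$ is uncorrelated with $\Pi Z(0)$, hence independent of it. So
$$Z^*(\tau)=Z(\tau)+\Gamma(\tau)\big(\rho w-\Pi Z(0)\big)$$
has the conditional law of $Z$. Define $\chi^*$ and $L^*$ from $Z^*$.

Let $L_{\rm far}$ be the contribution to $L$ of the points with $|\tau|>2$. At those points $Z^*=Z$, so $L^*=L_{\rm far}+L^*_{\rm near}$, where the second term comes from $|\tau|\le2$. Moreover,
$$\mathbb P(L\ne L_{\rm far})\le\mathbb P\Big(\sup_{|\tau|\le2}|Z(\tau)|>u\Big)\to0.\tag{7}$$

*The near part.* For $|s|\le3u$, put $\tau=\Lambda s/u$ and $\phi_h(s)=u\big(\chi^*(\gamma(s/u))-u\big)$. On the ball of radius 4, both $Z^*$ and its derivative are $O_P(u)$. Hence (G2) and the Lipschitz property of the projections give, uniformly in $s$,
$$\phi_h(s)=u\big(|\Pi Z^*(\tau)|-u\big)+O_P(hu^2).$$
Here
$$\Pi Z^*(\tau)=\rho\,\Pi\Gamma(\tau)w+\Pi\big(Z(\tau)-Z(0)\big)+\Pi\big(I-\Gamma(\tau)\big)\Pi Z(0).\tag{8}$$
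By (2), the first term has norm at most $\rho(1-c|\tau|^2)$. The other two are $O_P(1)|\tau|$. Thus, uniformly for $|s|\le3u$,
$$\phi_h(s)\le O_P(1)(1+|s|)-c|s|^2.\tag{9}$$

For $s$ in a fixed ball, (8) equals $uw+\Delta$, where
$$\Delta=(\rho-u)w-\rho\,\Pi(I-\Gamma(\tau))w+\Pi Z'(0)\tau+o_P(1/u)=O_P(1/u).$$
Since $|uw+\Delta|=u+w^T\Delta+O(|\Delta|^2/u)$, expansion (1) gives $\phi_h=\phi+o_P(1)$ uniformly on that ball, where
$$\phi(s)=\mathcal E+w^TZ'(0)\Lambda s-\tfrac12s^TGs .$$

Given $w$, the vector $\Lambda^TZ'(0)^Tw$ is $N(0,G)$. Write it as $G^{1/2}N$, where $N$ is standard normal in $\mathbb R^r$ and independent of $(w,\mathcal E)$. Then
$$2\phi(s)=\Xi-|G^{1/2}s-N|^2,\qquad \Xi:=2\mathcal E+|N|^2,$$
and $\Xi$ is chi-square with $r+2$ degrees of freedom. For real $a$, the ellipsoid $\{\phi>a\}$ has volume $\omega_r(\Xi-2a)_+^{r/2}/\sqrt{\det G}$. This is continuous in $a$ and equals $Y_t$ at $a=0$.

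By (9), with probability as close to 1 as we wish, $\{\phi_h>0\}$ and $\{\phi>-1\}$ both lie in a fixed ball. So for each $a\in(0,1)$, with high probability,
$$\{\phi>a\}\subset\{\phi_h>0\}\subset\{\phi>-a\}.$$
The chart maps into $T$ because $t\in T^-$, and its Jacobian is $1+O(h)$. Therefore $L^*_{\rm near}=Y_t+o_P(1)$.

*Independence.* The variable $Y_t$ is determined by $w$, $\mathcal E$ and the noise inside the unit ball. The variable $L_{\rm far}$ is determined by the noise outside it. Hence
$$\mathbb Ee^{-\theta L^*}=\mathbb Ee^{-\theta L_{\rm far}}\,\mathbb Ee^{-\theta Y_t}+o(1),$$
and (7) finishes the proof. ∎

Next we show that a peak slightly above $u$ has non-negligible excursion volume.

**Lemma 3.** *For each $\delta>0$ there is $\varepsilon>0$ such that $\mathbb P(\sup_T\chi>u+\delta/u,\ L<\varepsilon)\to0$.*

*Proof.* Fix $\eta\in(0,1)$. The second difference $Z(t+\tau)+Z(t-\tau)-2Z(t)$ has $L^2(\mathbb P)$ norm $O(|\tau|^2)$, and its derivative in $(t,\tau)$ has norm $O(1)$. By Lemma 1, with high probability,
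$$|Z(t+\tau)+Z(t-\tau)-2Z(t)|\le C\eta^2/u\qquad(t\in D,\ |\tau|\le\eta/u),\tag{10}$$
where $C$ does not depend on $\eta$.

Suppose that (4) and (10) hold and that $\chi(t_0)>u+\delta/u$ for some $t_0\in T$. Let $t$ maximise $\chi(t)-|t-t_0|$ over the compact set $T^+$. Then $\chi(t)\ge\chi(t_0)$, and $|t-t_0|\le C\sqrt\ell$ by (4). So for $|s|\le\eta/u$ the points $t_\pm=\gamma_t(\pm s)$ lie in $T^+$.

By (G2) and (4), $\chi(t_\pm)=|\Pi_tZ(t\pm\Lambda_ts)|+O(hu)$. The triangle inequality and (10) give
$$\chi(t_+)+\chi(t_-)\ge2\chi(t)-C\eta^2/u-O(hu).$$
The maximality of $t$ gives
$$\chi(t_-)\le\chi(t)+\eta/u+O(h).$$
Subtracting, $\chi(t_+)\ge\chi(t)-C\eta/u>u$, provided $\eta$ was chosen small in terms of $\delta$.

Thus the excursion volume $L^+$, defined with $T^+$ in place of $T$, is at least $\omega_r\eta^r/2$. By (G1),
$$\mathbb E(L^+-L)=u^rq_u\operatorname{vol}(T^+\setminus T)\to0.$$
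Take $\varepsilon=\omega_r\eta^r/4$. ∎

*Proof of the Proposition.* Put
$$\psi(\theta)=\mathbb Ee^{-\theta L},\qquad A(\theta)=u^rq_u\int_T\mathbb E\Big[\frac{1-e^{-\theta Y_t}}{Y_t}\Big]dt .$$
Note that $0\le A'\le\mathbb EL\le C$. By Fubini's theorem, Lemma 2 and (G1),
$$-\psi'(\theta)=\mathbb E[Le^{-\theta L}]=u^rq_u\int_T\mathbb E[e^{-\theta L}\mid\chi(t)>u]\,dt=A'(\theta)\psi(\theta)+o(1).$$
The error term is uniformly bounded. Multiply by $e^{A(\theta)}$ and integrate from 0. Bounded convergence gives
$$\psi(\theta)=e^{-A(\theta)}+o(1)\quad\text{for each }\theta.$$

By (6), $A(\infty)\to e^{-z}$. Also $0\le A(\infty)-A(\theta)\le C\,\mathbb E[e^{-c\theta Y}/Y]$. This bound is independent of $h$ and tends to 0 as $\theta\to\infty$.

Lemma 3 gives
$$\mathbb P\Big(\sup_T\chi\le u\Big)\le\psi(\theta)\le\mathbb P\Big(\sup_T\chi\le u+\delta/u\Big)+e^{-\theta\varepsilon}+o(1).$$
Let $h\to0$ and then $\theta\to\infty$. Since $u+\delta/u\le b_h(z+2\delta)$ for small $h$,
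$$\limsup\mathbb P\Big(\sup_T\chi\le b_h(z)\Big)\le e^{-e^{-z}}\le\liminf\mathbb P\Big(\sup_T\chi\le b_h(z+2\delta)\Big).$$
As $z$ and $\delta$ are arbitrary, the Proposition follows. ∎

## 4. Proof of the Theorem

Let $\mu(t)=\mathbb E\kappa(t-X_1/h)$, and define
$$Z_n(t)=\frac1{\sqrt{nh^d}}\sum_{i=1}^n\big[\kappa(t-X_i/h)-\mu(t)\big]=\sqrt{nh^{d+4}}\;\mathbf R^{-1/2}\big(d^2\hat f-d^2f_h\big)(ht),$$
$$Z_\infty(t)=\int\big[\kappa(t-y)-\mu(t)\big]\sqrt{f(hy)}\;W(dy).$$
These two fields have the same covariance, because $X_1/h$ has density $h^df(hy)$. For a field $\xi$, put
$$\|\xi\|_T=\sup_{t\in T}f(ht)^{-1/2}|\Pi_t\xi(t)|.$$

### Step 1: part (a)

By (3), the process $f(x)^{-1/2}\nu^TU(x)^TZ_\infty(x/h)$ is a version of $\mathbb B$. So $\sup\mathbb B$ has the law of $\|Z_\infty\|_T$.

On $D$, the function $\mu$ and its first two derivatives are $O(h^d)$, while $\int f(hy)\,dy=h^{-d}$. It follows that $Z_\infty$ and its first two derivatives have bounded variance there. So (4) holds for $Z_\infty$ as it does for $Z$.

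Since $\sqrt f$ is Lipschitz near $\mathcal M$, the difference $Z_\infty(t)-\sqrt{f(ht)}\,Z(t)$ has $L^2(\mathbb P)$ norm $O(h+h^{d/2})=O(h)$. Its derivative has norm $O(1)$. Lemma 1 gives
$$\|Z_\infty\|_T=\sup_T\chi+O_P(h\sqrt\ell).$$
By the Proposition, $\|Z_\infty\|_T$ obeys the Gumbel law. This proves (a).

### Step 2: from $Z_\infty$ to $Z_n$

From now on assume $nh^{d+4}/\ell^3\to\infty$.

*Uniform bounds.* We use the moment form of Bernstein's inequality: a sum of independent centred variables bounded by $b$, with total variance $\sigma^2$, has $L^q$ norm at most $C(\sigma\sqrt q+bq)$ for $q\ge2$.

For $|\alpha|\le4$, the variable $\sqrt{nh^{d+2|\alpha|}}\,(\partial^\alpha\hat f-\partial^\alpha f_h)(ht)$ is such a sum, with $\sigma\le C$ and $b\le C(nh^d)^{-1/2}$. Its $L^\ell$ norm is therefore $O(\sqrt\ell)$. By Lemma 1,
$$\sup_{hD}|\partial^\alpha\hat f-\partial^\alpha f_h|=O_P\Big(\sqrt{\ell/(nh^{d+2|\alpha|})}\Big)\qquad(|\alpha|\le3).\tag{11}$$
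In particular $\sup_D(|Z_n|+|Z_n'|)=O_P(\sqrt\ell)$.

*Discretisation.* Take an $h$-net of $T$ and, for each net point $t$, an $h$-net of the unit sphere of the range of $\Pi_t$. This can be done with $J\le h^{-C}$ pairs $(t_j,w_j)$.

With $h$ held fixed, for $1\le m\le\infty$ let $S_m\in\mathbb R^J$ have coordinates $f(ht_j)^{-1/2}w_j^TZ_m(t_j)$. The bounds on the fields and their derivatives give
$$\|Z_m\|_T=\max_jS_{m,j}+O_P(h\sqrt\ell)\qquad(m=n,\infty).\tag{12}$$
For finite $m$ we have $S_m=m^{-1/2}\sum_{i\le m}\xi_i$. The vectors $\xi_i$ are i.i.d. and centred, with $|\xi_{ij}|\le Ch^{-d/2}$ and $\mathbb E\xi_{ij}^2\le C$.

*Smoothing.* Put $u=b_h(z)$, $\beta=h^{-1/2}$ and
$$\Phi(x)=\exp\Big(-\sum_{j\le J}e^{\beta(x_j-u)}\Big).$$
Uniformly in $x\in\mathbb R^J$,
$$\mathbf 1\{\max_j x_j\le u-h^{1/4}\}-o(1)\le\Phi(x)\le\mathbf 1\{\max_j x_j\le u+h^{1/4}\}+o(1).\tag{13}$$

Suppose $\beta\max_j|y_j|\le1$, and write $\Phi(x+sy)=e^{-F(s)}$ for $0\le s\le1$. The probability weights $\pi_j(x)=e^{\beta x_j}/\sum_ie^{\beta x_i}$ satisfy $\pi_j(x+sy)\le e^2\pi_j(x)$. By Jensen's inequality, $|F^{(i)}|\le FB^i$ for $i=1,2,3$, where $B^3=e^2\beta^3\sum_j\pi_j(x)|y_j|^3$. Hence
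$$\Big|\frac{d^3}{ds^3}\Phi(x+sy)\Big|\le e^{-F}(F+3F^2+F^3)B^3\le C\beta^3\sum_j\pi_j(x)|y_j|^3.\tag{14}$$

*Swapping.* Let $m\ge n$. Then $S_m$ is a sum of $m$ independent copies of $y=\xi_1/\sqrt m$, and $S_{2m}$ is a sum of $m$ independent copies of $y'=(\xi_1+\xi_2)/\sqrt{2m}$. These two vectors have the same mean and covariance. Their coordinates are bounded by $1/\beta$ and have third absolute moments at most $Ch^{-d/2}m^{-3/2}$.

Replace the copies of $y$ by independent copies of $y'$, one at a time. At each swap, expand $\Phi$ about the sum $x$ of the other terms, which is independent of $y$ and $y'$. The terms of order at most two cancel in expectation. By (14) and $\sum_j\pi_j(x)=1$, each swap costs at most $C\beta^3h^{-d/2}m^{-3/2}$. Thus
$$|\mathbb E\Phi(S_m)-\mathbb E\Phi(S_{2m})|\le C(mh^{d+3})^{-1/2}.$$
Sum over $m=n,2n,4n,\dots$ with $h$ fixed, and apply the central limit theorem in $\mathbb R^J$. This gives
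$$|\mathbb E\Phi(S_n)-\mathbb E\Phi(S_\infty)|\le C(nh^{d+3})^{-1/2}\to0.$$

By Step 1, (12) and (13), $\mathbb E\Phi(S_\infty)\to e^{-e^{-z}}$ for every $z$. The same therefore holds for $S_n$. Using (13) and (12) again, $\|Z_n\|_T$ obeys the Gumbel law.

### Step 3: linearisation

Let $\epsilon_n=\sqrt{\ell/(nh^{d+4})}$, so that $\ell\epsilon_n\to0$. All estimates in this step are uniform on $\mathcal M_h$.

The jets of $f_h$ and $f$ differ by $O(h)$. By (11), the jets of $\hat f$ and $f_h$ differ by $O_P(\epsilon_n)$, and their gradients differ by $O_P(h\epsilon_n)$. All these jets therefore approach the compact set of jets of $f$ on $\mathcal M$. In particular, with high probability, $\hat Q$ is defined and $\hat\lambda_{r+1}<0$ on all of $\mathcal M_h$.

When a symmetric matrix is perturbed in the direction $E$, the unit eigenvector of a simple eigenvalue has derivative
$$\dot v_i=\sum_{j\ne i}\frac{v_j^TEv_i}{\lambda_i-\lambda_j}\,v_j .$$
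At a ridge point the gradient is orthogonal to $v_j$ for $j>r$. So for $i>r$ its inner product with $\dot v_i$ is $a_i^TEv_i=m_i^T\operatorname{vech}E$.

Expand $V^T\nabla f$, as a function of the jet, about the jet of $f_h$, where it vanishes. Writing $M_h$ for the matrix $M$ computed from $f_h$, we get
$$\hat V^T\nabla\hat f=M_h^T(d^2\hat f-d^2f_h)+O_P(h\epsilon_n+\epsilon_n^2).$$
Also $\hat QM_h^T=QM^T+O_P(h+\epsilon_n)$. By (3),
$$\sqrt{nh^{d+4}}\,\sup_{\mathcal M_h}|\hat Q\hat V^T\nabla\hat f|=\|Z_n\|_T+O_P\big(\sqrt\ell\,(h+\epsilon_n)\big).$$
The error is $o_P(\ell^{-1/2})$, so by Step 2 the left side obeys the Gumbel law. Since $\hat\lambda_{r+1}<0$ on $\mathcal M_h$ with high probability, this proves (b). ∎
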